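# Small divisors in the polyharmonic Goursat problem: an exact criterion and a nearly optimal Diophantine condition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $p\ge1$. Let $\Gamma$ be a union of $2p$ distinct lines $\mathbb Re^{i\theta_\nu}$, $0\le\nu<2p$, with $\theta_0=0$. We study the Goursat problem
$$Lu=f,\qquad u=g\ \text{ on }\Gamma,\tag{G}$$
where $L$ has principal part $\Delta^p$. Call (G) *solvable* if for all real-analytic germs $f,g$ at $0$ it has a real-analytic solution near $0$. As in [ER], $A(B_R)$ denotes the functions whose homogeneous Taylor series converges absolutely and locally uniformly in the disc of radius $R$.

Put $A_\nu=e^{2i\theta_\nu}$. For $n\ge0$ let $M_n$ be the $2p\times2p$ matrix $(A_\nu^k)$, with $k\in\{0,\dots,p-1\}\cup\{n+p+1,\dots,n+2p\}$. Set
$$D_n=\det M_n,\qquad \tau=\liminf_{n\to\infty}|D_n|^{1/n}.$$
*Leray's condition* is that no $D_n$ vanishes and $\tau>0$. Equivalently,
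$$|D_n|\ge e^{-C(n+1)}\qquad(n\ge0).\tag{L}$$
We write $\mathbf e(x)=e^{2\pi ix}$, and $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$.

### Previous results

Leray [Le] proved, in other coordinates, that (L) is necessary and sufficient for $L=\Delta$. Yoshino [Y1, Y2] extended this work to complex parameters and higher dimensions, and studied semilinear second-order problems.

For general $p$, the best results I know are those of Ebenfelt and Render [ER]. Suppose that no $D_n$ vanishes and that $c,f,g\in A(B_R)$.

* For $L=\Delta^p$, condition (L) gives a solution in $A(B_{\tau R})$. They prove necessity only for $p=1$.
* For $L=\Delta^p+c$, the condition $|D_n|\ge C^{-1}n^{-p}$ gives a solution in $A(B_r)$ for some $r>0$.

For $p=1$ the second condition says that $\theta_1/\pi$ is badly approximable. The same hypothesis appears in the later existence theorem [FGJ] for a related Robin problem.

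### New results

Write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$, so that $\Delta=4\partial\bar\partial$. Call $L$ *admissible* if it belongs to Vekua's class [Ve]:
$$L=\Delta^p+\sum_{0\le j,k\le p,\ j+k<2p}a_{jk}\,\partial^j\bar\partial^k,\qquad a_{jk}\text{ real-analytic near }0 .$$
This allows every perturbation of order at most $p$, and some of each order up to $2p-1$. Call $L$ *strictly admissible* if only terms with $j,k<p$ occur in the sum. The operator $\Delta^p+c$ is strictly admissible.

**Theorem 1 (exact criterion).** *Problem (G) is solvable for every admissible $L$ if and only if*
$$\liminf_{N\to\infty}|D_0D_1\cdots D_N|^{1/N}>0.\tag{P}$$
*The solution is then unique. If $a_{jk}\in A(B_R)$, there is $r>0$ such that $u\in A(B_r)$ for all $f,g\in A(B_R)$.*

**Theorem 2 (nearly optimal pointwise condition).** *There is $K=K(p)$ such that the following holds.*

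*(a) Suppose that no $D_n$ vanishes and that, for some $C$,*
$$|D_n|\ge\exp\big(-Cn/(\log n)^K\big)\qquad(n\ge2).\tag{1}$$
*Then (P) holds. If $L$ is strictly admissible and $a_{jk},f,g\in A(B_R)$, then $u\in A(B_R)$.*

*(b) If (G) is solvable for even one admissible $L$, then (L) holds.*

Thus the bound $n^{-p}$ of [ER] is replaced by one that is optimal up to a power of $\log n$ in the exponent. For $\Delta^p+c$ there is also no loss of radius.

**Theorem 3 (Leray's condition in rank one).** *Suppose that all $\theta_\nu/\pi$ lie in $\mathbb Q+\mathbb Q\beta$ for some real $\beta$; this is automatic for $p=1$. Then, for each admissible $L$, (G) is solvable if and only if (L) holds.*

*If $p=1$, (L) holds, $L=\Delta+c$ and $c,f,g\in A(B_R)$ with $R<\infty$, then $u\in A(B_{\tau R})$. For no $c$ can $\tau R$ be replaced by a larger radius valid for all $f,g$.*

For example, take $\theta_\nu=\nu\pi\beta$ with $\beta$ irrational. Vandermonde's formula gives
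$$|D_n|=\text{const}\cdot\prod_{0\le i,j<p}|\mathbf e((n+2+i+j)\beta)-1|.$$
The factor with $i+j=p-1$ occurs $p$ times. So for every $p$ the hypothesis of [ER] forces $\beta$ into the null set of badly approximable numbers. Theorem 3 gives solvability for every non-Liouville $\beta$, and identifies the exceptions exactly.

The main tool for Theorem 2 is a uniform, approximate Skolem–Mahler–Lech theorem. A *progression* will mean a nonempty set $\{1\le n\le N: n\equiv a \bmod q\}$. Singletons are progressions.

**Theorem 4.** *For every $d$ there is $K$ with the following property. Let $D:\mathbb Z\to\mathbb C$ satisfy a linear recurrence of order $d$ whose characteristic roots have modulus $1$. Let $N\ge1$ be an integer, $\Lambda\ge2+\log N$ and $\varepsilon>0$. Then $\{1\le n\le N:|D(n)|\le\varepsilon\}$ is covered by at most $\Lambda^K$ progressions, on each of which $|D|\le\varepsilon\exp(\Lambda^K)$.*

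The proof follows the strategy of Bombieri–Pila and Pila–Wilkie [BP, PW], using a parametrization theorem of Binyamini and Novikov [BN]. Rational points *near* transcendental sets were counted by Habegger [Ha], with bounds $N^{\epsilon}$, and by Cheng [Ch], with polylogarithmic bounds for one plane curve.

The one-frequency estimates behind Theorem 3 are of a classical type [HL, DLPS]. Di Vizio [DV] used such estimates for $q$-difference equations. I have not compared the local assertion for $p=1$ in detail with Yoshino's second-order results.

I do not prove that (L) implies (P) for arbitrary lines when $p\ge2$. Section 7 treats lines with algebraic slopes, conditionally on a recent preprint.

## 2. The formal solution

Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$. For $h=\sum_k h_kz^k\bar z^{m-k}$ put
$$\|h\|=\sum_k|h_k|,\qquad \operatorname{ev}(h)=\Big(\sum_kh_kA_\nu^k\Big)_{0\le\nu<2p}.$$
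Then $h$ vanishes on $\Gamma$ if and only if $\operatorname{ev}(h)=0$. The norm is submultiplicative, and
$$\max_{|z|=1}|h|\le\|h\|\le(m+1)\max_{|z|=1}|h|.$$
So a series $\sum f_m$ with $f_m\in\mathcal P_m$ lies in $A(B_R)$ exactly when $\limsup\|f_m\|^{1/m}\le1/R$.

Let $\mathcal Z_n\subset\mathcal P_{n+2p}$ consist of the polynomials vanishing on $\Gamma$. It has dimension $n+1$. Write $(a)_j=a(a-1)\cdots(a-j+1)$, and note that $|D_n|\le(2p)!$. The next lemma refines the basic estimate of [ER].

**Lemma 5.** *The map $\Delta^p:\mathcal Z_n\to\mathcal P_n$ is bijective if and only if $D_n\ne0$. Its inverse $T_n$ then satisfies*
$$\|\partial^j\bar\partial^kT_n\|\le C(n+1)^{\max(j,k)-p}|D_n|^{-1}\qquad(0\le j,k\le p),\tag{2}$$
$$\|T_n\|\ge C^{-1}n^{-2p}|D_n|^{-1/(2p-1)}\qquad(n\ge2p-1).\tag{3}$$

*Proof.* Let $m=n+2p$. Call a monomial $z^a\bar z^b$ of degree $m$ *inner* if $a,b\ge p$, and *outer* otherwise. The operator $\Delta^p$ kills outer monomials and sends an inner one to $4^p(a)_p(b)_pz^{a-p}\bar z^{b-p}$. So $f\in\mathcal P_n$ has a unique inner preimage $w$. The matrix of $\operatorname{ev}$ on the outer monomials is $M_n$. This proves the first assertion, and $T_nf=w+v$ with $v=-M_n^{-1}\operatorname{ev}(w)$ outer.

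Since $\max(a,b)\ge m/2$, inner monomials satisfy
$$\frac{(a)_j(b)_k}{(a)_p(b)_p}\le Cm^{\max(j,k)-p}.$$
This gives the required bound for $\partial^j\bar\partial^kw$. Cramer's rule then gives $\|v\|\le Cm^{-p}|D_n|^{-1}\|f\|$. Each outer monomial has one exponent less than $p$, so $\|\partial^j\bar\partial^kv\|\le Cm^{\max(j,k)}\|v\|$. This proves (2).

The largest singular value of $M_n$ is at least $1$. Hence some outer $v$ with $\|v\|=1$ has $|\operatorname{ev}(v)|\le C|D_n|^{1/(2p-1)}$. For $n\ge2p-1$, the monomials with $p\le a<3p$ are inner, and $\operatorname{ev}$ acts on them by a fixed invertible matrix. So there is an inner $w$ with $v+w\in\mathcal Z_n$ and $\|w\|\le C|D_n|^{1/(2p-1)}$. Now $\|v+w\|\ge1$ and $\|\Delta^p(v+w)\|\le Cn^{2p}\|w\|$, which proves (3). ∎

When no $D_n$ vanishes, put
$$E(\varepsilon)=\limsup_{N\to\infty}\frac1N\sum_{n\le N}\log\Big(1+\frac{\varepsilon}{|D_n|}\Big),\qquad E_0=\inf_{\varepsilon>0}E(\varepsilon).$$
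Since $D_n$ is bounded, (P) holds if and only if $E(\varepsilon)<\infty$ for all $\varepsilon>0$.

**Proposition 6.** *Let $L$ be admissible with $a_{jk}\in A(B_R)$, and suppose that no $D_n$ vanishes. Then (G) has a unique formal solution $u$. Under (P), there is $r>0$ such that $u\in A(B_r)$ for all $f,g\in A(B_R)$. If $L$ is strictly admissible, one can take $r=Re^{-E_0}$.*

*Proof.* Replacing $f$ by $f-Lg$, we may assume $g=0$. The formal series vanishing on $\Gamma$ are the sums $u=\sum_{n\ge0}T_nh_n$ with $h_n\in\mathcal P_n$. In degree $n$ the equation reads
$$h_n=f_n-\sum_{l<n}\sum_{j,k}(a_{jk})_{n-l-2p+j+k}\;\partial^j\bar\partial^kT_lh_l ,$$
where components of negative degree are zero. This determines $u$ uniquely.

Let $\kappa_l=|D_l|^{-1}$ in general, and $\kappa_l=(l+1)^{-1}|D_l|^{-1}$ if $L$ is strictly admissible. Fix $0<\rho<R$ and put $x_n=\rho^n\|h_n\|$. By (2),
$$x_n\le C_f+C_1\sum_{l<n}\kappa_lx_l,$$
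with $C_1$ independent of $f$. By induction, the right side is at most $C_f\prod_{l<n}(1+C_1\kappa_l)$. Using (2) again,
$$\rho^n\|T_nh_n\|\le C\prod_{l\le n}(1+C_1\kappa_l).$$
So $r=\rho e^{-E(C_1)}$ works. In the strictly admissible case, for each $\varepsilon>0$ we have $C_1\kappa_l\le\varepsilon/|D_l|$ for all large $l$. So $r=\rho e^{-E(\varepsilon)}$ works. Let $\varepsilon\to0$ and $\rho\to R$. ∎

**Proposition 7.** *Let $L$ be admissible and $R<\infty$. Suppose that (G), with $g=0$, has an analytic solution near $0$ for each $f\in A(B_R)$. Then (L) holds. If these solutions all lie in $A(B_r)$, then $r\le\tau^{1/(2p-1)}R$.*

*Proof.* Truncation of $L$ gives a surjective map $\bigoplus_{n\le N}\mathcal Z_n\to\bigoplus_{n\le N}\mathcal P_n$. It is block triangular, with square diagonal blocks $\Delta^p$. Hence no $D_n$ vanishes, and the formal solution is unique.

Consider the Banach space of series with $\|f\|_R=\sum R^n\|f_n\|<\infty$. Each homogeneous part of $u$ is a continuous linear function of $f$. The closed, convex, symmetric sets
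$$\{f:\ \|u_{n+2p}\|\le j^{n+1}\text{ for all }n\},\qquad j=1,2,\dots,$$
cover the space. By Baire's theorem, $\|u_{n+2p}\|\le C^{n+1}\|f\|_R$. For $f\in\mathcal P_n$ we have $u_{n+2p}=T_nf$. So $\|T_n\|\le C^{n+1}R^n$, and (3) gives (L).

If all solutions lie in $A(B_r)$ and $r'<r$, the uniform boundedness principle gives $\|T_n\|\le C(R/r')^n$. Then (3) gives $r'\le\tau^{1/(2p-1)}R$. ∎

This proves Theorem 2(b), and all of Theorem 1 except the necessity of (P).

## 3. Necessity of the product condition

Put $Q=\prod_{\nu<p}(z-A_\nu\bar z)=\sum_{i=0}^pQ_iz^{p-i}\bar z^i$, and define the admissible operator
$$L_*u=4^p(1+Q)\,\partial^p\Big(\frac{\bar\partial^pu}{1+Q}\Big).$$
Assume that (G) is solvable for $L_*$. By Proposition 7, no $D_n$ vanishes. We deduce (P).

For large $m$ let
$$\Phi_m=\operatorname{span}\{z^{m-t}\bar z^t:0\le t<p\},\qquad\Psi_m=\operatorname{span}\{z^t\bar z^{m-t}:0\le t<p\}.$$
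All determinants below refer to these bases. Define $J:\Psi_m\to\mathcal P_{m+p}$ by
$$J(z^t\bar z^{m-t})=\sum_{i=0}^pQ_i\frac{(m-t)_p}{(m-t+i)_p}\,z^{t+p-i}\bar z^{m-t+i}.$$
Then $\bar\partial^pJ\psi=Q\bar\partial^p\psi$ and $\|J\psi-Q\psi\|\le C\|\psi\|/m$. Consequently $L_*(\psi+J\psi)=0$ for $\psi\in\Psi_m$. Also $L_*\phi=0$ for $\phi\in\Phi_m$.

The map $\operatorname{ev}$ is bijective on $\Psi_m\oplus\Phi_m$. So for $\psi\in\Psi_{m-p}$ there are unique $U_m\psi\in\Psi_m$ and $V_m\psi\in\Phi_m$ such that $J\psi+U_m\psi+V_m\psi$ vanishes on $\Gamma$. In matrix form,
$$\big[\operatorname{ev}J\ \big|\ \operatorname{ev}_{\Phi_m}\big]=\big[\operatorname{ev}_{\Psi_m}\ \big|\ \operatorname{ev}_{\Phi_m}\big]\begin{pmatrix}-U_m&0\\-V_m&I\end{pmatrix}.$$

Up to an error $O(1/m)$, row $\nu$ of the matrix on the left consists of the entries $A_\nu^t\prod_{\mu<p}(A_\nu-A_\mu)$, followed by the entries $A_\nu^{m-t}$, for $0\le t<p$. The first $p$ of these vanish exactly when $\nu<p$. So this approximating matrix is block triangular after a row permutation. By Vandermonde's formula, its determinant has a nonzero modulus independent of $m$. Hence there is $m_0$ such that
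$$|\det U_m|\ge C^{-1}|D_{m-2p}|^{-1}\qquad(m\ge m_0).\tag{4}$$

Fix $m_1\in[m_0,m_0+p)$ and $\psi_{m_1}\in\Psi_{m_1}$. For $m=m_1+p,m_1+2p,\dots$ put $\psi_m=U_m\psi_{m-p}$ and
$$u_m=J\psi_{m-p}+\psi_m+V_m\psi_{m-p}.$$
The series $u=\psi_{m_1}+\sum u_m$ formally solves $L_*u=0$, with $u=\psi_{m_1}$ on $\Gamma$. By solvability and formal uniqueness, $\|u_m\|\le C^m$.

The spaces $\Psi_m$ and $\Phi_m$ involve different monomials, so $\|\psi_m\|\le\|u_m\|+C\|\psi_{m-p}\|$. Thus $\psi_m$ grows at most exponentially. Letting $\psi_{m_1}$ run through a basis, we get
$$|\det(U_mU_{m-p}\cdots U_{m_1+p})|\le C^m.$$
Multiply over the $p$ choices of $m_1$ and use (4). This gives (P) and proves Theorem 1. ∎

## 4. Small values of linear recurrences

In this section $N\ge1$ is an integer and $\Lambda\ge2+\log N$. Since $\Lambda\ge2$, constants can be absorbed into powers of $\Lambda$.

### 4.1 Semialgebraic tools

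A set has *complexity at most $k$*, where $k\ge2$, if it is a Boolean combination of sign conditions on real polynomials whose degrees sum to at most $k$. The complexity of a map is that of its graph. The number of variables is always bounded.

We use these standard consequences of cylindrical algebraic decomposition [BPR, Chapters 5 and 11].

* A first-order formula of bounded length, applied to sets of complexity at most $k$, defines a set of complexity $k^{O(1)}$.
* A set of complexity at most $k$ is a union of $k^{O(1)}$ cells of complexity $k^{O(1)}$. Each cell is a point or, after permuting coordinates, the graph of a $C^1$ map on an open subset of some $\mathbb R^\ell$.
* A map of complexity at most $k$ has a right inverse on its image, of complexity $k^{O(1)}$.
* The domain of such a map of one variable splits into $k^{O(1)}$ points and intervals on which the map is $C^1$ with monotone coordinates.

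We also use [BN, Theorem 1]:

> Let $Y\subset[0,1]^\ell$ have complexity at most $k$ and dimension at most $\mu$, and let $s\ge1$. Then $Y$ is covered by the images of $k^{O_\ell(1)}s^\mu$ maps $\phi:(0,1)^\mu\to Y$ of class $C^s$ with $|\partial^\alpha\phi_i|\le\alpha!$ for $|\alpha|\le s$.

**Lemma 8.** *For each $\ell$ there is $B$ with the following property. Let $Y\subset[0,N]^\ell$ have dimension less than $\ell$ and complexity at most $k$. Then some nonzero real polynomial of degree at most $(k\Lambda)^B$ vanishes at all integer points of $[0,N]^\ell$ within distance $\exp(-\Lambda^B)$ of $Y$.*

It is essential that this distance does not depend on $k$.

*Proof.* For $\ell=1$, the set $Y$ has at most $k$ points and the claim is clear. Let $\mu=\ell-1\ge1$. For an integer $h\geq 1$ put $H=h^\ell(2^\ell N)^{\ell h}$, and let $s$ be least with $2^s\ge2H$. Then $s=O(h\Lambda)$. We can therefore fix $h=O(\Lambda^\mu)$ with $h^\ell\ge9s^\mu$.

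Apply [BN] to $Y/N$. Cut $(0,1)^\mu$ into $O(1)$ cubes, each within $\ell^1$-distance $1/8$ of its centre. Fix one chart $\phi$ and one cube.

Let $F$ have degree less than $h$ in each of $\ell$ variables, and coefficients of modulus at most $H$. Up to order $s$, the Taylor expansion of each $\phi_i$ at any point is majorized by $\prod_j(1-t_j)^{-1}$. Multiplying these majorants and evaluating at $t_j=1/2$ gives
$$|\partial^\alpha(F(N\phi))|/\alpha!\le H^22^{|\alpha|}\qquad(|\alpha|\le s).$$

There are at most $s^\mu$ Taylor coefficients of order less than $s$ at the centre of the cube. For real $F$ each lies in $[-4H^3,4H^3]$. So their vector lies in one of at most $H^{9s^\mu}$ boxes of side $1/8$. There are more than $H^{h^\ell}$ polynomials with coefficients in $\{0,\dots,H\}$. Subtracting two in the same box gives a nonzero integer polynomial $F$ for which all these Taylor coefficients have modulus at most $1/8$.

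By Taylor's formula, on the cube,
$$|F(N\phi)|\le\tfrac18\sum_{j\ge0}8^{-j}+H^22^s8^{-s}<\tfrac12 .$$
Also $|\nabla F|\le H^3$ on $[0,N]^\ell$. So $F$ vanishes at every integer point of $[0,N]^\ell$ within $1/(4H^3)$ of this piece of $Y$. Since $\log H=O(\Lambda^\ell)$, the product of these polynomials over all charts and cubes is as required. ∎

### 4.2 A lower bound along algebraic curves

**Lemma 9.** *Let $0<\rho\le1/2$ and let $I$ be an interval of length $\rho$. For $1\le j\le r$, let $a_j:I\to\mathbb C$ and $x_j:I\to[0,1]$ be $C^1$ maps of complexity at most $k$. Suppose that $|a_1|\ge\rho$ and $|x_i'-x_j'|\ge\rho$ on $I$ for all $i\ne j$. Then*
$$\sup_I\Big|\sum_ja_j\mathbf e(x_j)\Big|\ge\rho^{\,k^{O_r(1)}}.$$

*Proof.* In this proof a *disc* is a complex disc of radius at least $\rho k^{-O(1)}$ having a diameter in $I$. A function $g$ on a disc is *algebraic* if it is holomorphic and $F(s,g(s))=0$ for a nonzero polynomial $F$ of degree $k^{O(1)}$.

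By taking resultants, sums, products, holomorphic quotients and derivatives of algebraic functions are algebraic. Likewise, any two algebraic functions satisfy a nontrivial polynomial relation of degree $k^{O(1)}$. We form new functions and shrink discs only $O(1)$ times.

The real and imaginary parts of $a_j,x_j$ satisfy squarefree polynomial equations of degree $k^{O(1)}$. On a disc avoiding the zeros of the leading coefficients and discriminants, they extend to algebraic functions.

*Step 1: shrinking.* Call $g$ *steady* on a disc if it has no zeros there and $|g(s)/g(s')-1|\le1/2$ for all $s,s'$. We claim that each algebraic $g\not\equiv0$ is steady on some subdisc.

A nonconstant $g$ takes each value at most $h=k^{O(1)}$ times. So it has no zeros on some subdisc, of radius $\varrho$ say. There $\log g$ omits a point of every set $w+2\pi i\{0,\dots,h\}$. Its image therefore contains no round ball of radius greater than $\pi h$. Bloch's theorem gives $|g'/g|\le Ch/\varrho$ on the concentric disc of radius $\varrho/2$. Shrinking by a further factor $O(h)$ proves the claim.

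*Step 2: one exponential.* Let $b,y$ be algebraic on a disc with centre $s_0$ and radius $\varrho$. Suppose that $b$ and $y'$ are steady and that $|y'|\ge\rho$. We claim that
$$\gamma:=\sup|b'/b+y'|\ge\rho^{k^{O(1)}}.\tag{5}$$

Assume $\gamma\le1$. Put $\zeta=y(s_0)-y(s)$ and $w=b(s)/b(s_0)$. Integration gives $w=e^\zeta(1+O(\gamma))$. By Rouché's theorem, $\zeta$ takes every value of modulus at most $\varrho'=\varrho\rho/4$.

Choose a relation $F(\zeta,w)=0$ of degree at most $h=k^{O(1)}$ in each variable, whose largest coefficient has modulus $1$. Then $|F(\zeta,e^\zeta)|\le C^h\gamma$ for $|\zeta|\le\varrho'$.

The $n=(h+1)^2$ functions $\zeta^ie^{j\zeta}$, $0\le i,j\le h$, form a basis of solutions of a constant-coefficient differential equation of order $n$. Their derivatives of order less than $n$ at $0$ therefore form an invertible matrix. Its entries are integers of size at most $n^n$. By Cramer's rule, some derivative of $F(\zeta,e^\zeta)$ of order less than $n$ has modulus at least $n^{-O(n^2)}$ at $0$. Cauchy's estimate now gives
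$$n^{-O(n^2)}\le n!\,(\varrho')^{-n}C^h\gamma,$$
which proves (5).

*Step 3: several exponentials.* Let $H=1+\sum_{j=2}^rb_je^{y_j}$ on a disc, with $b_j,y_j$ algebraic and $|y_j'|\ge\rho$. We claim that $\sup|H|\ge\rho^{k^{O(1)}}$.

Use induction on $r$; the case $r=1$ is trivial. We may assume $b_r\not\equiv0$. Shrink the disc so that $b_r$ and $y_r'$ are steady. By (5), $g=b_r'/b_r+y_r'$ is not identically zero. Shrink again so that $g$ is steady. Applying (5) on this disc gives $|g|\ge\rho^{k^{O(1)}}$ throughout it. Now
$$H-\frac{H'}g=1+\sum_{j=2}^{r-1}\Big(b_j-\frac{b_j'+b_jy_j'}g\Big)e^{y_j}.$$
On the concentric disc of half the radius, Cauchy's estimate bounds the left side by $\rho^{-k^{O(1)}}\sup|H|$. The induction hypothesis applies to the right side and proves the claim.

*Step 4: conclusion.* Drop the terms with $a_j\equiv0$ on the disc. Shrink it so that the $a_j$, the nonzero $x_j$, and the differences $x_i'-x_j'$ are steady. Renumber so that $|a_1|$ is largest at the centre.

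Put $b_j=a_j/a_1$ and $y_j=2\pi i(x_j-x_1)$. The resulting $H$ satisfies the hypotheses of Step 3, and $|H|\le C$ on the disc. If $\eta$ is the supremum in the lemma, then $|H|\le2\eta/\rho$ on the real diameter. We may assume $2\eta\le\rho$. The two-constants theorem gives $|H|\le C(2\eta/\rho)^c$ on the disc of half the radius, with $c>0$ absolute. Step 3 completes the proof. ∎

### 4.3 Small values force near-coincident frequencies

**Proposition 10.** *For all $d$ and $A\ge1$ there is $K$ with the following property. Let $G(m)=\sum_{j=1}^rP_j(m)\mathbf e(m\omega_j)$, where $r\le d$, the $\omega_j$ are real, and the $P_j$ are polynomials of degree less than $d$. Suppose that $\max_{1\le m\le N}|G(m)|\ge1$. Then*
$$\{1\le m\le N:\ |G(m)|\le\exp(-\Lambda^K)\}$$
*is covered by at most $\Lambda^K$ sets. Each is a singleton, or a progression of modulus $q\le N$ with $\langle q(\omega_i-\omega_j)\rangle\le\sigma:=\exp(-\Lambda^A)$ for some $i\ne j$.*

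*Proof.* Divide $G$ by $\max_j\max_{[0,N]}|P_j|$, which is at least $1/r$, and renumber. We may then assume that $|P_j|\le1$ on $[0,N]$ and that $\max_{[0,N]}|P_1|=1$.

Set aside the $O(1)$ integers at distance less than $1$ from a root of $P_1$. Factoring $P_1$ shows that all other $m\in[1,N]$ satisfy $|P_1(m)|\ge(1+N)^{-d}$. This settles $r=1$.

Let $r\ge2$, and take $\omega_j\in[0,1)$. For $\mathbf y=(y_0,\dots,y_r)$ put
$$x_j(\mathbf y)=\omega_jy_0-y_j,\qquad W(\mathbf y)=\sum_jP_j(y_0)\mathbf e(x_j(\mathbf y)),$$
$$\Omega=\{\mathbf y\in[0,N]^{r+1}:\ 0\le x_j(\mathbf y)\le1\text{ for all }j,\ \ |P_1(y_0)|\ge(1+N)^{-d}\}.$$
Each remaining $m$ gives an integer point $(m,\lfloor m\omega_1\rfloor,\dots,\lfloor m\omega_r\rfloor)\in\Omega$ at which $W=G(m)$. A *slab* is a set on which some $x_i-x_j$, $i\neq j$, is confined to an interval of length $\sigma$.

**Claim.** For all $\ell,b$ there is $K=K(d,A,\ell,b)$ with the following property. If $V\subset\Omega$ has dimension at most $\ell$ and complexity at most $\Lambda^b$, then the integer points of $V$ with $|W|\le\exp(-\Lambda^K)$ are covered by $\Lambda^K$ points and slabs.

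We use induction on $\ell$, with implied constants depending on $d,A,\ell,b$. If $\ell=0$, then $V$ has $\Lambda^{O(1)}$ points. For $\ell\ge1$, cell decomposition reduces us to $V=\psi(U)$. Here $U\subset[0,N]^\ell$ is open, and $\psi$ is a $C^1$ inverse of a coordinate projection. Put $\xi_{ij}=(x_i-x_j)\circ\psi$.

*Points with a small gradient.* This is a simple case of Yomdin's quantitative Sard argument. Let $U_{ij}=\{|\nabla\xi_{ij}|\le\sigma/N\}$. Choose a right inverse $\gamma$ of $\xi_{ij}|_{U_{ij}}$, of complexity $\Lambda^{O(1)}$. Its domain splits into $\Lambda^{O(1)}$ points and intervals on which $\gamma$ is $C^1$ with monotone coordinates.

On each interval the curve $\gamma$ has length at most $\ell N$. Differentiating $\xi_{ij}(\gamma(t))=t$ gives $|\gamma'|\ge N/\sigma$. So each interval has length at most $\ell\sigma$. Thus $\psi(U_{ij})$ is covered by $\Lambda^{O(1)}$ slabs.

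*The other points.* Fix $(\ell-1)\binom r2+1$ unit vectors in $\mathbb R^\ell$, any $\ell$ of which are independent. Given $\binom r2$ nonzero vectors, one of the fixed vectors is orthogonal to none of them. By compactness there is $c>0$ such that, at each point outside $\bigcup U_{ij}$, some fixed vector $v$ satisfies
$$|\partial_v\xi_{ij}|\ge c\sigma/N\qquad\text{for all }i<j.\tag{6}$$

With $B$ from Lemma 8, put
$$\rho=\min\{\exp(-\Lambda^B),\ c\sigma/N,\ (1+N)^{-d}\}.$$
Lemma 9 provides $\varepsilon=\exp(-\Lambda^{O(1)})$ with the following property: $\sup|W\circ\psi|>3\varepsilon$ on every segment in $U$ of length $\rho$, parallel to $v$, along which (6) holds.

Replace each $\mathbf e(x_j)$ by a Taylor polynomial. This gives a polynomial $\widetilde W$ of degree $\Lambda^{O(1)}$ with $|W-\widetilde W|\le\varepsilon$ on $\Omega$. The set
$$X_v=\{u\in U:\ (6)\text{ holds at }u,\ \ |\widetilde W(\psi(u))|\le2\varepsilon\}$$
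has complexity $\Lambda^{O(1)}$ and contains no segment of length $\rho$ parallel to $v$. So every point of $X_v$ is within $\rho$ of its boundary, which has dimension less than $\ell$. By Lemma 8, the integer points of $X_v$ are zeros of a nonzero polynomial $F_v$ of degree $\Lambda^{O(1)}$.

Hence every integer point of $V$ with $|W|\le\varepsilon$ lies in one of the slabs already chosen, or in some $\psi(U\cap\{F_v=0\})$. The latter sets have dimension less than $\ell$ and complexity $\Lambda^{O(1)}$. The induction hypothesis proves the Claim.

Apply the Claim to $V=\Omega$. Consider the integers $m$ whose points lie in one slab, and suppose there are at least two. Put $\omega=\omega_i-\omega_j$. Each positive difference $h$ of these integers satisfies $|h\omega-k|\le\sigma$ for some integer $k$. For two such pairs,
$$|kh'-k'h|\le2N\sigma<1.$$
So all the fractions $k/h$ equal one reduced fraction $a/q$. Then $q$ divides every difference, and $|q\omega-a|\le\sigma$. ∎

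### 4.4 Proof of Theorem 4

Let $S$ be the shift operator, and suppose that $\prod_{i=1}^d(S-\lambda_i)D=0$ with $|\lambda_i|=1$. We prove the following by induction on $r=1,\dots,d$.

> There is $K_r\geq1$ such that the conclusion of Theorem 4 holds with $K=K_r$ whenever there are unimodular $\mu_1,\dots,\mu_d$, taking at most $r$ distinct values, with $|\lambda_i-\mu_i|\le\delta:=\exp(-\Lambda^{K_r})$.

The case $r=d$, $\mu_i=\lambda_i$ is the theorem.

Let $M=\max_{1\le n\le N}|D(n)|$. If $M\le\varepsilon/\delta$, use the single progression $\{1,\dots,N\}$. If $N\le d$, use singletons. So assume $\varepsilon<\delta M$ and $N>d$.

Let $G$ solve $\prod(S-\mu_i)G=0$ and agree with $D$ at $1,\dots,d$. Then $\prod(S-\mu_i)(D-G)=O(\delta M)$ on $[1,N-d]$. Solving $d$ first-order recurrences with zero initial values gives
$$|D-G|=O(N^d\delta M)\quad\text{on }[1,N].$$
For $K_r$ large, $2G/M$ therefore has maximum modulus at least $1$. It is $O(N^d\delta)$ wherever $|D|\le\varepsilon$.

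Apply Proposition 10 to $2G/M$, written with distinct frequencies. Take $A=K_{r-1}+2$, or $A=1$ if $r=1$. For $K_r$ large, this covers $\{|D|\le\varepsilon\}$ by $\Lambda^{K}$ singletons and progressions, where $K$ does not depend on $K_r$. Discard any singleton at which $|D|>\varepsilon$. If $r=1$, only singletons occur and we are done.

On one of the progressions, of modulus $q\le N$, the restriction of $D$ satisfies the recurrence with roots $\lambda_i^q$. These roots lie within
$$N\delta+2\pi\exp(-\Lambda^A)\le\exp(-\Lambda^{K_{r-1}})$$
of a set of at most $r-1$ unimodular numbers. Apply the induction hypothesis to this restriction, with the same $\Lambda$ and $\varepsilon$. A progression within a progression is again a progression. In total we obtain at most $\Lambda^{K+K_{r-1}}$ progressions, on each of which $|D|\le\varepsilon\exp(\Lambda^{K_{r-1}})$. Taking $K_r\ge K+K_{r-1}$ completes the induction. ∎

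## 5. Proof of Theorem 2(a)

We use two classical facts about a sum $F(x)=\sum_{j=1}^dc_j\mathbf e(\delta_jx)$ with real $\delta_j$, on an interval $I$. They are combined in a similar way in [FY].

* **Turán–Nazarov [Na].** If $Y\subset I$ has positive measure, then $\sup_I|F|\le(C|I|/|Y|)^{d-1}\sup_Y|F|$.
* **Tijdeman [Ti].** If $F\not\equiv0$, it has $O_d(1+|I|\max|\delta_j|)$ zeros in $I$.

Expanding $\det M_n$ along its last $p$ columns gives $D_n=\sum_{j=1}^dc_j\mathbf e(n\omega_j)$, with $d=\binom{2p}p$ and real $\omega_j$. Let $K'$ be the constant of Theorem 4 for this $d$, and put $K=K'+2$. Assume (1), and set
$$s(N,t)=\#\{1\le n\le N:\ |D_n|\le e^{-t}\}.$$
We claim that, for all sufficiently large $t$ and all $N$,
$$s(N,t)\le\frac{CN}{t(\log t)^2}.\tag{7}$$

*The case $N\le t^{2d+3}$.* Apply Theorem 4 with $\varepsilon=e^{-t/2}$. It gives $O((\log t)^{K'})$ progressions on which $|D_n|\le e^{-t/4}$.

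By (1), the least element $a$ of such a progression satisfies $a\ge C^{-1}t(\log t)^K$. Its modulus is at least $a$, so it has at most $N/a$ elements. Hence
$$s(N,t/2)\le\frac{CN}{t(\log t)^2}\qquad(N\le t^{2d+3}).\tag{8}$$
This implies (7) in this range.

*The case $N>t^{2d+3}$.* Dirichlet's theorem gives $q\le t^{2d+1}$ with $q\omega_j\equiv\delta_j \pmod 1$ and $|\delta_j|\le t^{-2}$ for all $j$. Put $X=N/q\ge t^2$. By (8), the residue classes $a\in[1,q]$ with $|D_a|\le e^{-t/2}$ contribute at most $2X\,s(q,t/2)\le CN/(t\log^2t)$.

For any other $a$, put
$$F(x)=\sum_jc_j\mathbf e(a\omega_j)\mathbf e(\delta_jx),\qquad Y=\{x\in[0,X]:|F(x)|\le e^{-t}\}.$$
Then $F(x)=D_{a+qx}$ for integers $x\ge0$, and $|F(0)|>e^{-t/2}$. The Turán–Nazarov inequality gives $|Y|\le CXe^{-t/(2d)}$. Tijdeman's bound, applied to $|F|^2-e^{-2t}$, shows that $Y$ has $O(1+X/t^2)$ components. So $Y$ contains $O(X/t^2)$ integers. Summing over $a$ proves (7).

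Finally, for every $T$,
$$\log(1+\varepsilon/|D_n|)\le\log(1+\varepsilon e^T)+\big(\log(1/|D_n|)-T\big)_+ .$$
Integrating (7) over $t\ge T$ gives $E(\varepsilon)\le\log(1+\varepsilon e^T)+C/\log T$ for large $T$. So (P) holds and $E_0=0$. Proposition 6 finishes the proof. ∎

## 6. Proof of Theorem 3

**Lemma 11.** *If $\langle k\beta-\gamma\rangle\ge e^{-Ck}$ for all $k\ge1$, then for each $\varepsilon>0$*
$$\sum_{k=1}^N\log\big(1+\varepsilon/\langle k\beta-\gamma\rangle\big)=O(N).$$

*Proof.* By Dirichlet's theorem, $\beta=a/q+\delta$ with $\gcd(a,q)=1$, $q\le2N$ and $|\delta|\le1/(2Nq)$.

First take the $k\le N$ with $\langle ka/q-\gamma\rangle\ge1/q$. For these, $\langle k\beta-\gamma\rangle\ge\frac12\langle ka/q-\gamma\rangle$. In one period, at most two values $\langle ka/q-\gamma\rangle$ lie in each interval $[i/q,(i+1)/q)$. So these $k$ contribute at most
$$2\Big(\frac Nq+1\Big)\sum_{i=1}^q\log\Big(1+\frac{2\varepsilon q}i\Big)\le6N\int_0^1\log\Big(1+\frac{2\varepsilon}x\Big)dx.\tag{9}$$

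At most two residue classes remain. Write one as $k=k_0+jq$, with $1\le k_0\le q$ and $0\le j\le J\le N/q$. Since $|jq\delta|\le1/2$, each $\langle k\beta-\gamma\rangle$ equals $|y+jq\delta|$ for one of three fixed numbers $y\equiv k_0\beta-\gamma\pmod1$. Each of these satisfies $|y|\ge e^{-Cq}$.

If $\delta=0$, the class contributes $O((J+1)q)=O(N)$. Otherwise write $|y+jq\delta|=|y|\,|1-j/\xi|$. Omit the $j$ nearest to $\xi$; its term is $O(N)$ by hypothesis. The other $j$ satisfy
$$\sum_j\log^+\frac1{|1-j/\xi|}=O(J+1).$$
Indeed, if $|\xi|>2J$, each term is at most $\log2$. If not, the sum is at most $2\sum_{i=0}^J\log^+\frac{2J}{i+1/2}$. So the class again contributes $O((J+1)q+N)=O(N)$. ∎

Now assume (L), and choose an integer $b\geq1$ with $b\theta_\nu/\pi\in\mathbb Z+\mathbb Z\beta$ for all $\nu$. For each $0\le a<b$, the sequence $D_{a+bk}$ is a nonzero Laurent polynomial in $\mathbf e(k\beta)$. Let $\mathbf e(\gamma_l)$ be its roots on the unit circle, with multiplicity. Then
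$$|D_{a+bk}|\asymp\prod_l\langle k\beta-\gamma_l\rangle.$$
By (L), each factor satisfies the hypothesis of Lemma 11. Hence (P) holds. Theorems 1 and 2(b) give the first assertion of Theorem 3.

Let $p=1$ and $\beta=\theta_1/\pi$, which is irrational by (L). Then $|D_n|\asymp\langle(n+2)\beta\rangle$ and $\tau=\liminf\langle q\beta\rangle^{1/q}$. In the proof above with $\gamma=0$, the only remaining class consists of the multiples of $q$. For $jq\le N$ we have $\langle jq\beta\rangle=j\langle q\beta\rangle$. Since $q\to\infty$ with $N$, this class contributes at most
$$\frac Nq\log\Big(1+\frac{\varepsilon}{\langle q\beta\rangle}\Big)\le N\big(\log(1/\tau)+o(1)\big).$$
The integral in (9) tends to $0$ with $\varepsilon$. So $E_0\le\log(1/\tau)$, and Proposition 6 gives $u\in A(B_{\tau R})$. Proposition 7 shows that this radius is optimal for every $c$. ∎

## 7. Algebraic slopes

Erdős conjectured that a set of positive integers with divergent reciprocal sum contains arbitrarily long arithmetic progressions. A proof is given in the recent preprint [OA]. I have not checked it, so the next result is stated conditionally. Nothing above depends on it.

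**Theorem 12.** *Assume Erdős's conjecture. If all $A_\nu$ are algebraic and no $D_n$ vanishes, then (P) holds.*

*Proof.* Let $r_k(n)$ be the largest size of a subset of $\{1,\dots,n\}$ with no $k$-term arithmetic progression. Place an extremal set in each interval $[4^j,2\cdot4^j)$. Any arithmetic progression in the union has all terms but the first in a single interval. So the union has no $(k+1)$-term progression, and the conjecture gives
$$\sum_jr_k(4^j)/4^j<\infty.\tag{10}$$

After splitting into residue classes, it suffices to treat a nowhere-vanishing sequence $D(m)=\sum_{l=1}^rc_l\lambda_l^m$. Here $r\ge2$, the $c_l\ne0$ and the unimodular $\lambda_l$ are algebraic, and no ratio $\lambda_l/\lambda_{l'}$ with $l\ne l'$ is a root of unity. Liouville's inequality gives $|D(m)|\ge e^{-Cm}$. Baker's theorem [Ba, Theorem 3.1] gives $|(\lambda_l/\lambda_{l'})^m-1|\ge(2m)^{-C}$.

By [ESS], an equation $a_1x_1+\dots+a_nx_n=1$ has $O_n(1)$ solutions without vanishing subsums in any subgroup of $(\mathbb C^*)^n$ of rank at most $2$. Pigeonholing on minimal vanishing subsums gives $k=k(r)\geq3$ with the following property. Suppose that the vectors $Z_i=XY^i\lambda^{e_i}\in(\mathbb C^*)^r$, with $e_i\in\mathbb Z$ and $1\le i\le k$, all satisfy $\sum_lc_lZ_{il}=0$. Then $Z_{il}/Z_{il'}=Z_{jl}/Z_{jl'}$ for some $i\ne j$ and $l\ne l'$.

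Let $\mathbb T$ be the unit circle. For $w_1,\dots,w_k\in\mathbb T^r$ and $\eta>0$, put $Z_i=XY^iw_i$ and
$$\mu(w,\eta)=\min_{X,Y}\max_i\Big|\sum_lc_lZ_{il}\Big|.$$
The minimum is over the compact set of $X,Y\in\mathbb T^r$ with $|Z_{il}/Z_{il'}-Z_{jl}/Z_{jl'}|\ge\eta$ for all $i\ne j$ and $l\ne l'$. It is defined when this set is nonempty.

The graph of $\mu$ is semialgebraic over the real algebraic numbers. So $\mu(w,\eta)$ is a root of a nonzero specialization of one of finitely many fixed polynomials with algebraic coefficients. Take $w_i=\lambda^{e_i}$ with $0\le e_i<h$, and $\eta=2^{-h}$. Then $\mu\ne0$ by the choice of $k$. It has bounded degree and logarithmic height $O(h)$, so $\mu\ge e^{-C_0h}$.

Put $S_h=\{1\le m\le N:|D(m)|<e^{-C_0h}\}$. For $h\ge h_0$, no interval of length $h^2$ contains $k$ distinct elements of $S_h$ of the form $a+ib+e_i$ with $0\le e_i<h$. Otherwise Baker's bound would allow $X=\lambda^a$, $Y=\lambda^b$ in the minimum, a contradiction.

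Cut $[1,N]$ into blocks of $h$ consecutive integers. Taking $b=0$ shows that each block contains fewer than $k$ elements of $S_h$. Among any $h$ consecutive blocks, those meeting $S_h$ contain no $k$-term progression. Hence
$$|S_h|\le2kN\,r_k(h)/h^2\quad(h\le\sqrt N),\qquad |S_h|\le k\,r_k(\lceil N/h\rceil)\quad(h>\sqrt N).$$
For $C_0$ large, $S_h$ is empty when $h>N$. By (10), $\sum_{h\ge h_0}|S_h|=O(N)$. Therefore $\sum_{m\le N}\log^+(1/|D(m)|)=O(N)$, which gives (P). ∎

## References

[Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[BN] G. Binyamini, D. Novikov, Complex cellular structures, *Ann. of Math.* 190 (2019); arXiv:1802.07577.

[BP] E. Bombieri, J. Pila, The number of integral points on arcs and ovals, *Duke Math. J.* 59 (1989).

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[Ch] Q. Cheng, Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation, arXiv:2610.27231.

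[DLPS] K. Driver, D. Lubinsky, G. Petruska, P. Sarnak, Irregular distribution of $\{n\beta\}$, quadrature of singular integrands, and curious basic hypergeometric series, *Indag. Math.* 2 (1991).

[DV] L. Di Vizio, Local analytic classification of $q$-difference equations with $|q|=1$, arXiv:0802.4223.

[ER] P. Ebenfelt, H. Render, The Goursat problem for a generalized Helmholz operator in the plane, arXiv:math/0703111.

[ESS] J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, Linear equations in variables which lie in a multiplicative group, *Ann. of Math.* 155 (2002).

[FGJ] A. Fernández-Bertolin, K. Gröchenig, P. Jaming, From Heisenberg uniqueness pairs to properties of the Helmholtz and Laplace equations, arXiv:1711.05520.

[FY] O. Friedland, Y. Yomdin, An observation on the Turán–Nazarov inequality, arXiv:1107.0039.

[Ha] P. Habegger, Diophantine approximations on definable sets, arXiv:1608.04547.

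[HL] G. H. Hardy, J. E. Littlewood, Notes on the theory of series (XXIV): a curious power-series, *Proc. Cambridge Philos. Soc.* 42 (1946).

[Le] J. Leray, Caractère non fredholmien du problème de Goursat, *J. Math. Pures Appl.* 53 (1974).

[Na] F. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, *St. Petersburg Math. J.* 5 (1994).

[OA] OpenAI, Quasipolynomial bounds for arithmetic progressions, preprint, September 2026, github.com/openai/math.

[PW] J. Pila, A. Wilkie, The rational points of a definable set, *Duke Math. J.* 133 (2006).

[Ti] R. Tijdeman, On the number of zeros of general exponential polynomials, *Indag. Math.* 33 (1971).

[Ve] I. N. Vekua, *New Methods for Solving Elliptic Equations*, North-Holland, 1967.

[Y1] M. Yoshino, Spectral property of Goursat problem, *Tokyo J. Math.* 4 (1981); On the solvability of Goursat problems and a function of number theory, *Duke Math. J.* 48 (1981).

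[Y2] M. Yoshino, Small divisor problems and divergent formal power series solutions, *J. Math. Soc. Japan* 50 (1998).
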